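\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cyc}{\mathrm{CycSp}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\LEq}{\mathrm{LEq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}
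\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sU}{\mathscr U}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tE}{\widetilde E}

\title{On the comparison of genuine and Borel cyclotomic spectra for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genuine and Borel cyclotomic spectra agree on bounded-below objects. This is due to Nikolaus and Scholze for $S^1$ and to Quigley and Shah for $\mathrm O(2)$. We prove the comparison for every compact Lie group $S^1\rtimes G$, with finite isotropy. We determine exactly which geometric fixed points must be bounded below, and we show that the comparison fails once isotropy of positive dimension is allowed. These results come from a theorem on monoids of self-isogenies, which gives a necessary and sufficient condition for a set of Frobenius maps to determine a genuine cyclotomic structure. For a torus of any rank, one needs exactly the isogenies with elementary abelian kernel. The main input is a Tate orbit lemma for arbitrary finite groups.
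\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A cyclotomic structure can be described in two ways. The genuine description asks for an $S^1$-spectrum that is identified with its geometric fixed points under every finite subgroup. The Borel description asks only for a spectrum with $S^1$-action and one Frobenius map for each prime. Nikolaus and Scholze \cite{NS18} proved that the two agree on bounded-below objects, and this underlies their formula for topological cyclic homology. Quigley and Shah \cite{QS21} proved the corresponding theorem for real cyclotomic spectra. There the circle is enlarged to $\mathrm O(2)$, and the reflections are treated genuinely on both sides. Their argument rests on a dihedral Tate orbit lemma, which at the prime $2$ they verify with an explicit free resolution over $\FF_2[D_8]$.

Other groups occur in trace methods as well. Chan, Gerhardt, and Klang \cite{CGK25} attach a $(G\times S^1)$-spectrum to a ring $G$-spectrum. A cyclotomic structure on it, due to Gotliboym, is announced in \cite{CGKW26}. Further equivariant forms of topological Hochschild homology appear in \cite{AKMP24,HR26}. Iterated topological Hochschild homology is cyclotomic for the isogenies of a torus \cite{BDS16}, which leads to covering homology and higher topological cyclic homology \cite{BCD10,CDD11}.

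Ayala, Mazel-Gee, and Rozenblyum \cite{AMGR17,AMGR19} describe genuine spectra with finite isotropy in Borel terms, for every compact Lie group. Their description uses all generalized Tate constructions and all of their composites. In this paper we determine how much of that information is needed for a bounded-below cyclotomic object. We know of no earlier answer beyond $S^1$ and $\mathrm O(2)$.

\subsection{Main results}

\subsubsection{Equivariant cyclotomic spectra}

Let $G$ be a compact Lie group with a continuous homomorphism $w:G\to\{\pm1\}=\mathrm{Aut}(S^1)$, and put $\Gamma=S^1\rtimes_wG$. The map $(z,g)\mapsto(z^n,g)$ identifies $\Gamma/\mu_n$ with $\Gamma$. Let $\cF$ be the family of finite subgroups of $\Gamma$, and let $\cF_1$ be the subfamily of those that meet $S^1$ trivially. The $\infty$-category $\Sp^{h_GS^1}:=\Sp^\Gamma_{\cF_1}$ of $\cF_1$-complete $\Gamma$-spectra carries the parametrized Tate endofunctors
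\[ X^{t_G\mu_p}:=\Phi^{\mu_p}F(E\cF_{1+},X). \]

\begin{dfn}\label{dfn:intro}
The $\infty$-categories of \emph{genuine} and \emph{Borel $G$-cyclotomic spectra} are
\[ \Cyc_G^{\gen}:=(\Sp^\Gamma_\cF)^{h\NN_{>0}},\qquad \Cyc_G:=\LEq_{\id:(t_G\mu_p)_p}(\Sp^{h_GS^1}). \]
Here $n$ acts by $\Phi^{\mu_n}$, and an object of the lax equalizer is an $X$ with maps $\varphi_p:X\to X^{t_G\mu_p}$ for all primes $p$. For the \emph{$p$-typical} theories, we use the monoid of powers of $p$ and the single map $\varphi_p$, and we require $H\cap S^1$ to be a $p$-group for $H\in\cF$. If $G$ is finite, we also allow $S^1$ to be replaced by $\mu_{p^\infty}$ in the $p$-typical theories.
\end{dfn}

There is a forgetful functor $\sU:\Cyc_G^{\gen}\to\Cyc_G$. When $w$ is an isomorphism, this is the functor studied by Quigley and Shah. Their Borel theory is expressed through parametrized functor categories, and the recollements in \cite[Setup~2.1 and \S4.3]{QS21}, which build on \cite{QS21a}, identify it with ours. Their main theorem reads as follows.

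\begin{thm}[{\cite[Thm.~D]{QS21}}]\label{thm:QS}
If $w:G\to\{\pm1\}$ is an isomorphism, then $\sU$ and its $p$-typical variants restrict to equivalences on the objects whose underlying spectrum is bounded below.
\end{thm}

By a \emph{graph subgroup} of $\Gamma$ we mean a subgroup $\{(\chi(k),k):k\in K\}$, where $K\le\ker w$ is finite and $\chi$ is a character of $K$.

\begin{thmx}\label{thmx:circle}
Let $G$ and $w$ be arbitrary. The following hold for $\sU$ and for its $p$-typical variants.
\begin{enumerate}
\item The functor $\sU$ restricts to an equivalence on the objects $X$ such that $\Phi^HX$ is bounded below for every graph subgroup $H$.
\item If this hypothesis is dropped for any one conjugacy class of graph subgroups, then the restriction of $\sU$ is not fully faithful.
\item Suppose that $\dim G>0$, and enlarge $\cF$ and $\cF_1$ by asking only that $H\cap S^1$, rather than $H$, be finite. Then $\sU$ is not fully faithful, even on connective objects.
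\end{enumerate}
\end{thmx}

\begin{rem}
If $w$ is injective, the only graph subgroup is the trivial one, and (1) specializes to the theorems of Nikolaus--Scholze and Quigley--Shah. In every other case there is a graph subgroup with $\chi\ne1$. By (2), it is then not enough for the underlying $G$-spectrum to be bounded below.
\end{rem}

\subsubsection{Monoids of isogenies}

Theorem~\ref{thmx:circle} is a case of a result about a \emph{cyclotomic datum} $(\Gamma,\cF,M)$. This consists of a group, a family of subgroups, and a monoid of self-isogenies whose kernels form a lattice (Setup~\ref{setup}). The genuine theory is $\Cyc^{\gen}=(\Sp_\cF^\Gamma)^{hM}$.

Call a nonempty subset $S\subset M$ a \emph{truncation set} if $vmu\in S$ implies $m\in S$. For each such $S$ we construct a theory $\Cyc_S$, which retains the Frobenius maps of the isogenies in $S$ and the coherences among them. It receives a forgetful functor $\sU_S:\Cyc^{\gen}\to\Cyc_S$. If $M$ is a free commutative monoid and $S$ consists of $1$ and the generators, then $\Cyc_S$ is the usual lax equalizer (Proposition~\ref{prp:leq}).

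\begin{dfn}\label{dfn:elementary}
\begin{enumerate}
\item A subgroup $H\in\cF$ is \emph{primitive} if it contains no nontrivial kernel $\ker m$, $m\in M$.
\item An isogeny $m\in M$ is \emph{elementary} if, for some prime $p$, the subgroup $(\ker m)^p$ of $p$th powers is primitive.
\item A primitive subgroup $H$ is \emph{$S$-critical} if there is an $m\notin S$ such that $\ker m$ normalizes $H$ and $\ker m/(H\cap\ker m)$ has prime power order.
\end{enumerate}
\end{dfn}

\begin{thmx}\label{thmx:main}
Let $(\Gamma,\cF,M)$ be a cyclotomic datum in which $\cF$ consists of finite groups, and let $S$ be a truncation set.
\begin{enumerate}
\item If $S$ contains every elementary isogeny, then $\sU_S$ restricts to an equivalence on the objects $X$ such that $\Phi^HX$ is bounded below for every $S$-critical $H$.
\item If $S$ omits an elementary isogeny, then $\sU_S$ is not fully faithful on connective objects.
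\item Suppose that the group of units $M^\times$ is finite, and let $H$ be $S$-critical. Then $\sU_S$ is not fully faithful on the objects whose geometric fixed points are connective at all primitive subgroups other than the conjugates of the $g(H)$, $g\in M^\times$.
\end{enumerate}
\end{thmx}

Say that $S$ \emph{suffices} if $\sU_S$ is an equivalence on the objects whose geometric fixed points at all primitive subgroups are bounded below. For tori, the criterion becomes explicit.

\begin{thmx}\label{thmx:tori}
Let $T$ be a nontrivial torus, let $G$ be a compact Lie group acting on $T$, and let $\cF$ be the family of finite subgroups of $\Gamma=T\rtimes G$.
\begin{enumerate}
\item For $M=\NN_{>0}$, the set consisting of $1$ and the primes suffices.
\item Let $G$ act through $w:G\to\{\pm1\}$, and let $M$ consist of all isogenies of $T$. Then $S$ suffices if and only if it contains every isogeny with elementary abelian kernel. In that case, boundedness is needed at most for the graphs of homomorphisms $K\to T$ with $K\le\ker w$ finite.
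\item Let $G=1$, and let $M$ be generated by one noninvertible isogeny $f$. Let $d$ be the largest size of a nilpotent Jordan block of $f$ on $H_1(T;\FF_p)$, as $p$ varies. Then $\{1,f,\dots,f^k\}$ suffices if and only if $k\ge d$.
\end{enumerate}
\end{thmx}

For example, a single Frobenius map does not determine a cyclotomic structure for the isogeny $1+i$ of $\mathbb C/\ZZ[i]$, because here $d=2$.

The comparison also yields a formula for topological cyclic homology. For finite $G$, let $\TC_G:\Cyc_G^{\gen}\to\Sp^G$ and $(-)^{h_GS^1}:\Sp^{h_GS^1}\to\Sp^G$ be the right adjoints of the inflation functors.

\begin{thmx}\label{thmx:TC}
Let $G$ be finite, and let $X\in\Cyc_G^{\gen}$ satisfy the hypothesis of Theorem~\ref{thmx:circle}(1). There is a natural fiber sequence of genuine $G$-spectra
\[ \TC_G(X)\longrightarrow X^{h_GS^1}\xrightarrow{\ (\varphi_p-\mathrm{can})_p\ }\prod_p(X^{t_G\mu_p})^{h_GS^1}. \]
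\end{thmx}

\subsubsection{The Tate orbit lemma}

The input to all of these results is the following theorem, in the slightly finer form of Lemma~\ref{lem:TOL}.

\begin{thmx}\label{thmx:TOL}
Let $\cG\subset\cG'$ be families of subgroups of a finite group $K$. The following are equivalent.
\begin{enumerate}
\item Every bounded-below $K$-spectrum supported on $\cG$ is $\cG'$-complete.
\item If $H\in\cG$ is normal in $J\le K$ and $J/H$ is elementary abelian, then $J\in\cG'$.
\end{enumerate}
\end{thmx}

\begin{rem}
We take the reduction along the Postnikov tower from \cite[\S I.2]{NS18}, and the use of isotropy strata from \cite{AMGR17,QS21}. Explicit resolutions are replaced by Quillen's theorem \cite{Qui71}, in the nilpotence form of Carlson \cite{Car00} and Mathew--Naumann--Noel \cite{MNN19}. The obstruction to completeness used in Section~\ref{sec:sharp} is familiar from Carlsson's proof of the Segal conjecture \cite{Car84}; see also \cite{Nik26}. Indexing by a twisted arrow category of isogenies follows covering homology \cite{BCD10}. Frobenius maps indexed by elementary abelian groups also appear in Yuan's work \cite{Yua19}.
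\end{rem}

\begin{rem}
We do not treat multiplicative norms, and we do not construct cyclotomic structures on topological Hochschild homology. When $M^\times$ is infinite, we prove optimality of the set of isogenies but not of the boundedness hypothesis.
\end{rem}

\subsection{Conventions, notation, and prerequisites}\label{sec:conv}

\begin{enumerate}
\item The group $\Gamma$ is either a compact Lie group or a countable locally finite group. In the second case $\Sp^\Gamma$ is the limit of the $\Sp^K$ over the finite subgroups $K$, as in \cite{NS18,QS21}. We count the trivial group as elementary abelian and as a group of prime power order. We write $\cP$ for the family of proper subgroups of the group at hand.

\item For a family $\cF$ of compact subgroups, $\Sp^\Gamma_\cF$ is the localization of $\Sp^\Gamma$ at the maps that are equivalences on $\Phi^H$ for all $H\in\cF$. It is generated by the orbits $\Gamma/K_+$ with $K\in\cF$. For $K\in\cF$, restriction to $\Sp^K$ preserves limits, colimits, tensor products, and internal homs $F(-,-)$.

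\item The \emph{support} of $X$ is the set of $H\in\cF$ with $\Phi^HX\ne0$. For a subfamily $\cG$, the object $X$ is \emph{$\cG$-complete} if $F(\tE\cG,X)=0$. Equivalently, $X$ is right orthogonal to all objects whose support misses $\cG$. Completeness is closed under limits, extensions, and retracts, and can be tested after restriction to all $K\in\cF$. For a difference of families $Q=\cG\setminus\cG'$, we put $e_Q=E\cG_+\otimes\tE\cG'$. Its geometric fixed points are $\Sph$ on $Q$ and zero elsewhere. This applies to the conjugacy class $(H)$ of a finite subgroup.

\item If $A$ is normal in $K$, then $\Phi^A:\Sp^K\to\Sp^{K/A}$ has a fully faithful right adjoint $R$. Its image consists of the objects supported on subgroups containing $A$ \cite[\S II.9]{LMS86}. By adjunction and (3), $RZ$ is $\cG$-complete if and only if $Z$ is complete for $\{J/A:A\le J\in\cG\}$.

\item An object is \emph{connective} if all its geometric fixed points are. For a finite group $K$, this is equivalent to connectivity of all categorical fixed points, and $\Phi^K$ commutes with products of connective $K$-spectra. Both facts follow from isotropy separation, since $E\cP$ has a model with finite skeleta.
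\end{enumerate}

\section{Genuine and truncated cyclotomic spectra}\label{sec:theories}

In this section, we define the theories to be compared, and we recover lax equalizers as the simplest truncations.

\begin{setup}\label{setup}
An \emph{isogeny} of $\Gamma$ is a surjective continuous endomorphism with finite abelian kernel. A \emph{cyclotomic datum} $(\Gamma,\cF,M)$ consists of a nonempty family $\cF$ of compact subgroups and a monoid $M$ of isogenies under composition, with the following properties.
\begin{enumerate}
\item[(D1)] If $u,m\in M$ and $\ker u\le\ker m$, then $m\in Mu$.
\item[(D2)] The poset of \emph{kernels} $\cK=\{\ker m:m\in M\}$ is closed under products of subgroups.
\item[(D3)] The family $\cF$ is closed under images and preimages along $M$, and each of its members contains only finitely many kernels.
\end{enumerate}
Isogenies are surjective, so $M$ has right cancellation. By (D1), the elements with a given kernel form a coset $M^\times u$. By (D2) and (D3), each $H\in\cF$ contains a largest kernel $c(H)$, and (D1) gives
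\[ c(u^{-1}H)=u^{-1}c(H). \]
Thus $H$ is primitive exactly when $c(H)=1$. The \emph{stratum} of $A\in\cK$ is the set of $H\in\cF$ with $c(H)=A$. We use the families
\[ \cF_A=\{H\in\cF:c(H)\le A\},\qquad \cF^A=\{H\in\cF:A\not\le H\}, \]
and we abbreviate $\cF_m=\cF_{\ker m}$ and $\cF_S=\bigcup_{m\in S}\cF_m$. We write $\sC=\Sp^\Gamma_\cF$ and fix a truncation set $S$. Note that $S$ contains $M^\times$, and that $\ker m\in\cF_S$ if and only if $m\in S$.
\end{setup}

\begin{exm}
All the situations in Definition~\ref{dfn:intro} and Theorems~\ref{thmx:circle} and~\ref{thmx:tori} are cyclotomic data. So is $\mathrm{Pin}(2)$, with its finite subgroups and the isogenies $z\mapsto z^n$, $j\mapsto j$ for odd $n\geq 1$.
\end{exm}

\subsection{Genuine cyclotomic spectra}

\begin{cnstr}\label{cnstr:action}
For $m\in M$, let $\Phi_m$ be $\Phi^{\ker m}$ followed by the identification $\Gamma/\ker m\cong\Gamma$. Suppose that $\Gamma$ is a compact Lie group. The corresponding fixed point functors form a strict action of $M$ on pointed $\Gamma$-spaces. They preserve homotopy colimits, smash products, and representation spheres. By the universal property of $\Sp^\Gamma$ \cite[App.~C]{GM23}, the $\Phi_m$ therefore form an action by colimit-preserving symmetric monoidal functors. For locally finite $\Gamma$, we apply the same argument to the finite subgroups and pass to the limit.

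Let $R_m$ be the fully faithful right adjoint of $\Phi_m$. We have
\begin{equation}\label{eq:phi}
\Phi^H\Phi_mX\simeq\Phi^{m^{-1}H}X,\qquad
\Phi^HR_mX\simeq\begin{cases}\Phi^{m(H)}X&\text{if }\ker m\le H,\\0&\text{otherwise.}\end{cases}
\end{equation}
By (D3), both functors descend to $\sC$. We define $\Cyc^{\gen}:=\sC^{hM}$.
\end{cnstr}

\subsection{Truncated cyclotomic spectra}

\begin{cnstr}\label{cnstr:intervals}
For an interval $I=[A,B]$ in $\cK$, let $\sC_I$ be the localization of $\sC$ at the maps that are equivalences on $\Phi^H$ whenever $c(H)\in I$. This localization is symmetric monoidal, with localization functor
\begin{equation}\label{eq:L}
L_IX=F(E\cF_{B+},\tE\cF^A\otimes X).
\end{equation}
An inclusion $I'\subset I$ induces a functor $\sC_I\to\sC_{I'}$. We write $\sC_m=\sC_{[1,\ker m]}=\Sp^\Gamma_{\cF_m}$. The composite of $\Phi_u$ with $\sC\to\sC_m$ has a fully faithful right adjoint. By \eqref{eq:phi}, it is the localization
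\begin{equation}\label{eq:interval}
\sC\longrightarrow\sC_{[\ker u,\ker mu]}.
\end{equation}
\end{cnstr}

\begin{dfn}\label{dfn:trunc}
Let $\cT_S$ be the category whose objects are the elements of $S$, and in which a morphism $m\to m'$ is an element $u\in M$ with $\ker(m'u)\le\ker m$. Composition is multiplication, so there is a functor $\pi:\cT_S\to BM$. For such a $u$, the functor $\Phi_u$ descends to $\sC_m\to\sC_{m'}$. Termwise localization of the diagram $\pi^*\sC$ thus gives a diagram $m\mapsto\sC_m$ on $\cT_S$. The $\infty$-category of \emph{$S$-truncated cyclotomic spectra} is
\[ \Cyc_S:=\lim_{m\in\cT_S}\sC_m, \]
and the transformation $\pi^*\sC\to\sC_\bullet$ induces the symmetric monoidal functor $\sU_S:\Cyc^{\gen}\to\Cyc_S$. An object of $\Cyc_S$ has an underlying object in $\sC_1$, and hence geometric fixed points at all primitive subgroups.
\end{dfn}

\begin{prp}\label{prp:leq}
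Suppose that $M$ is the free commutative monoid on a set $P$, and let $S=\{1\}\cup P$. For $p\in P$, define $\tau_p:\sC_1\to\sC_1$ by $\tau_pX=\Phi_pF(E\cF_{1+},X)$. Then
\[ \Cyc_S\simeq\LEq_{\id:(\tau_p)_p}(\sC_1), \]
and $\sU_S$ sends $X$ to its underlying object with the maps $X\simeq\Phi_pX\to\tau_pX$.
\end{prp}

\begin{proof}
The only nonidentity morphisms of $\cT_S$ are the two arrows $p\rightrightarrows1$ for each $p\in P$, given by $u=1$ and $u=p$. Hence $\Cyc_S$ is the pullback of
\[ \prod_p\sC_p\longrightarrow\prod_p(\sC_1\times\sC_1)\longleftarrow\sC_1, \]
where the left map is $X\mapsto(X,\Phi_pX)$ and the right map is the diagonal. The interval $[1,\ker p]$ has two elements. By \eqref{eq:interval}, $\sC_p$ is a recollement of two copies of $\sC_1$, with gluing functor $\tau_p$. It is therefore equivalent to the $\infty$-category of triples $(Z,Z',Z'\to\tau_pZ)$, by sending $X$ to $(X,\Phi_pX,\Phi_pX\to\tau_pX)$ \cite[\S A.8]{HA}. Substituting this into the pullback proves both claims.
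\end{proof}

\begin{rem}
In the situation of Theorem~\ref{thmx:tori}(2), we have $\sC_1=\Sp^{h_GT}$. By the reconstruction theorem \cite{AMGR19}, $\sC_m$ is assembled from copies of $\sC_1$ using Tate constructions along flags of subgroups of $\ker m$. When $\ker m$ is elementary abelian, these flags have length at most $\dim T$. Thus the infinite hierarchy of coherences in the genuine theory stops at a stage bounded by the rank.
\end{rem}

\section{Comparison of the theories}\label{sec:comparison}

In this section, we prove Theorem~\ref{thmx:main}(1). We first establish the Tate orbit lemma as a completeness statement, and then show that completeness implies the comparison.

\subsection{The Tate orbit lemma for families}

\begin{rec}\label{rec:MNN}
Let $W$ be a finite group. For a ring spectrum $E$, write $bE=F(EW_+,E)$ for the associated Borel ring $W$-spectrum. We use three facts from \cite[Fig.~1.7]{MNN19}.
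\begin{enumerate}
\item The spectrum $bH\ZZ$ is supported on elementary abelian subgroups.
\item The spectrum $b\Sph$ is supported on subgroups of prime power order.
\item If $W$ has prime power order, then $\Phi^Wb\Sph\ne0$.
\end{enumerate}
If a ring $E'$ in $\Sp^W$ is supported on a family $\cG$, then every $E'$-module $Z$ is $\cG$-complete. Indeed, $F(\tE\cG,Z)\simeq F_{E'}(E'\otimes\tE\cG,Z)=0$.
\end{rec}

\begin{lem}\label{lem:TOL}
Let $K$ be a finite group, $\cG$ a family of subgroups, and $Y$ a $K$-spectrum. Suppose that each $H$ in the support of $Y$ satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] The family $\cG$ contains every $J$ such that $H\trianglelefteq J$ and $J/H$ has prime power order.
\item[(ii)] The spectrum $\Phi^HY$ is bounded below, and $\cG$ contains every $J$ such that $H\trianglelefteq J$ and $J/H$ is elementary abelian.
\end{enumerate}
Then $Y$ is $\cG$-complete.
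\end{lem}

\begin{proof}
There is a finite filtration of $Y$ with graded pieces $e_{(H)}\otimes Y$, so we may assume that $Y$ is supported on one class $(H)$. Put $N=N_K(H)$ and $W=N/H$. Let $\mathcal H$ be the $N$-family of subgroups of $H$. Then $Y'=E\mathcal H_+\otimes\res_NY$ is supported on $H$ alone. The natural map $\Ind_N^KY'\to Y$ is an equivalence, as one sees from
\[ \Phi^L\Ind_N^KY'\simeq\bigoplus_{gN\in(K/N)^L}\Phi^{g^{-1}Lg}Y'. \]
Induction is also right adjoint to restriction, so it preserves completeness. By \S\ref{sec:conv}(4), it suffices to show that the $W$-spectrum $\Phi^HY'$ is complete for $\overline\cG=\{J/H:H\le J\le N,\ J\in\cG\}$. This $W$-spectrum is supported on the trivial subgroup. It therefore has the form $j_!Z:=EW_+\otimes Z$, where $Z$ is $\Phi^HY$ with its Borel $W$-action.

In case (i), $\overline\cG$ contains all subgroups of prime power order. Since $j_!Z\simeq EW_+\otimes F(EW_+,Z)$ is a $b\Sph$-module, it is $\overline\cG$-complete by Recollection~\ref{rec:MNN}.

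In case (ii), $\overline\cG$ contains all elementary abelian subgroups. For $L\le W$, the spectrum $(j_!\tau_{>n}Z)^L\simeq(\tau_{>n}Z)_{hL}$ is $n$-connected. Hence $j_!Z\simeq\lim_nj_!\tau_{\le n}Z$. As $Z$ is bounded below, each term is a finite extension of shifts of objects $j_!HP$, where $P$ is a $\ZZ[W]$-module. These are $bH\ZZ$-modules, so they are $\overline\cG$-complete by Recollection~\ref{rec:MNN}.
\end{proof}

\begin{rem}
Lemma~\ref{lem:TOL} contains the dihedral Tate orbit lemma \cite[Thm.~E]{QS21}. Let $K=D_{2p^2}$, let $\cG$ consist of the subgroups not containing $\mu_{p^2}$, and let $Y$ be supported on $\mu_p$-free subgroups. A reflection subgroup is not normalized by $\mu_{p^2}$, so it satisfies (i). The trivial subgroup satisfies (ii) if the underlying spectrum is bounded below. Then $Y$ is both $\cG$-torsion and $\cG$-complete. Since $E\cG$ is inflated from $K/\mu_p$, the categorical fixed points $Y^{\mu_p}$ are both torsion and complete for the $(\mu_{p^2}/\mu_p)$-free subgroups. Their parametrized Tate construction therefore vanishes.
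\end{rem}

\subsection{Descent along intervals}

In this subsection, $\cF$ need not consist of finite groups. Call $[\ker u,\ker mu]$ an \emph{$S$-interval} if $m\in S$, and let $\cI$ be the poset of $S$-intervals under inclusion. A subinterval of an $S$-interval is an $S$-interval, by (D1) and the definition of a truncation set. Put
\[ \sD:=\lim_{I\in\cI^{\op}}\sC_I. \]
The canonical functor $\Theta:\sC\to\sD$ is symmetric monoidal. Its right adjoint is $\Lambda X=\lim_IL_IX_I$ \cite{HY17}. For $X\in\sD$ and $H\in\cF$, define $\Phi^HX$ as $\Phi^HX_I$ for any $I$ containing $c(H)$. These functors are jointly conservative on $\sD$, and $\Phi^H\Theta\simeq\Phi^H$. In particular $\Theta$ is conservative.

\begin{lem}\label{lem:kan}
The monoid $M$ acts on $\sD$, with $\Phi^H\Phi_u\simeq\Phi^{u^{-1}H}$, so that $\Theta$ is equivariant. There is an equivalence $\Cyc_S\simeq\sD^{hM}$ under which $\sU_S=\Theta^{hM}$.
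\end{lem}

\begin{proof}
We take the right Kan extension of $\sC_\bullet$ along $\pi:\cT_S\to BM$. Its value is the limit of $\sC_m$ over the comma category of pairs $(m,u)\in S\times M$. By (D1) and right cancellation, there is at most one morphism $(m,u)\to(m',u')$, and there is one exactly when
\[ [\ker u',\ker m'u']\subset[\ker u,\ker mu]. \]
The comma category is thus equivalent to $\cI^{\op}$. The transformation $\pi^*\sC\to\sC_\bullet$ is adjoint to an equivariant functor $\sC\to\pi_*\sC_\bullet$, whose $(m,u)$-component is the localization \eqref{eq:interval}. A diagram of localizations of $\sC$ is determined by the classes of maps they invert. Hence this functor is $\Theta$. An element $v\in M$ acts by restriction along $(m,u)\mapsto(m,uv)$, which gives the formula for geometric fixed points. Now take the limit over $BM$.
\end{proof}

\begin{lem}\label{lem:stratum}
Let $A=\ker u$.
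\begin{enumerate}
\item Every object of $\sD$ supported on the stratum of $A$ has the form $\Theta R_uY_0$, with $Y_0\in\sC$ supported on primitive subgroups.
\item If such a $Y_0$ is $\cF_S$-complete, then the unit $R_uY_0\to\Lambda\Theta R_uY_0$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use a superscript $A$ for the full subcategory of objects supported on the stratum of $A$. If $A\notin I$, then $\sC_I^A=0$. If $A\in I=[A',B]$, then $\sC^A\to\sC^A_I$ is an equivalence, with inverse $E\cF_{B+}\otimes\tE\cF^{A'}\otimes-$. So the diagram $I\mapsto\sC_I^A$ is right Kan extended from the subposet of intervals containing $A$, and it is constant there. That subposet has the least element $[A,A]$, so $\sD^A\simeq\sC^A$. Finally, $Y\in\sC^A$ satisfies $Y\simeq R_u\Phi_uY$, and $\Phi_uY$ is supported on primitive subgroups.

(2) Put $Y=R_uY_0$. By \eqref{eq:L}, $L_{[A',B]}Y$ is $F(E\cF_{B+},Y)$ if $A\in[A',B]$, and it is zero otherwise. Consider the $S$-intervals that have minimum $A$ and lie in $[A',B]$. In the first case $[A,B]$ is the largest of them, and in the second case there are none. Hence $I\mapsto L_IY$ is right Kan extended from the intervals with minimum $A$, and
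\[ \Lambda\Theta Y\simeq F\Bigl(\colim_{[A,B]\in\cI}E\cF_{B+},\ Y\Bigr). \]
For $H\in\cF$, the poset of $B$ with $[A,B]\in\cI$ and $c(H)\le B$ is either empty or has the least element $A\cdot c(H)$. Checking on $H$-fixed points, we obtain
\begin{equation}\label{eq:colim}
\colim_{[A,B]\in\cI}E\cF_B\simeq E\cG,\qquad\text{where }\cG=\bigcup_{m\in S}\cF_{mu}.
\end{equation}
The family $\cG$ contains $u^{-1}H$ for all $H\in\cF_S$. So $Y$ is $\cG$-complete by \S\ref{sec:conv}(4), which proves the claim.
\end{proof}

We will use the following filtration twice. Given $C\in\cK$, list the kernels contained in $C$ as $A_1,\dots,A_r$, in an order that refines inclusion. The union of the first $i$ strata is a family for each $i$. Writing $e_A$ for the object $e_Q$ attached to the stratum $Q$ of $A$, we obtain a finite filtration of the unit of $\sC$ with graded pieces
\begin{equation}\label{eq:filtration}
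e_{A_1},\ \dots,\ e_{A_r},\ \tE\cF_C.
\end{equation}

\begin{prp}\label{prp:descent}
Let $\Sigma$ be a set of primitive subgroups with the following property.
\begin{itemize}
\item[$(*)$] If $Y_0\in\sC$ is supported on primitive subgroups and $\Phi^HY_0$ is bounded below for all $H\in\Sigma$, then $Y_0$ is $\cF_S$-complete.
\end{itemize}
Then $\sU_S$ restricts to an equivalence on the objects $X$ such that $\Phi^HX$ is bounded below for all $H\in\Sigma$.
\end{prp}

\begin{proof}
Call an object $X$ of $\sC$ or $\sD$ \emph{good} if $\Phi^{u^{-1}H}X$ is bounded below for all $u\in M$ and $H\in\Sigma$. We claim that the counit $\Theta\Lambda X\to X$ is an equivalence for good $X\in\sD$.

It suffices to check this on $\Phi^K$ for a fixed $K\in\cF$. Both sides are exact in $X$, so we may tensor $X$ with each of the graded pieces \eqref{eq:filtration} for $C=c(K)$. The object $\tE\cF_C$ restricts to zero on $K$. By \eqref{eq:L}, so does $L_I(\tE\cF_C\otimes X_I)$ for every $I$, and hence so does the limit $\Lambda(\tE\cF_C\otimes X)$. Thus $\Phi^K$ of the counit for $\tE\cF_C\otimes X$ is a map between zero objects.

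The object $e_{A_i}\otimes X$ is good and supported on one stratum. By Lemma~\ref{lem:stratum}(1) it is $\Theta R_uY_0$, and $Y_0$ is $\cF_S$-complete by $(*)$. By Lemma~\ref{lem:stratum}(2) and the triangle identity, its counit is an equivalence. This proves the claim.

It follows that $\Lambda$ preserves good objects. As $\Theta$ is conservative, the unit is also an equivalence on good objects of $\sC$. So $\Theta$ restricts to an equivalence between the good objects, and these full subcategories are stable under $M$. A homotopy fixed point $X$ satisfies $\Phi^{u^{-1}H}X\simeq\Phi^HX$, so it is good exactly when $\Phi^HX$ is bounded below for $H\in\Sigma$. We conclude by Lemma~\ref{lem:kan}.
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thmx:main}(1)]
We verify $(*)$ for the set $\Sigma$ of $S$-critical subgroups. It suffices to apply Lemma~\ref{lem:TOL} to the restrictions of $Y_0$ and $\cF_S$ to each $K\in\cF$. Let $H\trianglelefteq J\le K$ with $H$ primitive, and write $c(J)=\ker m$. Then $J\in\cF_S$ if and only if $m\in S$.

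Suppose that $H$ is not $S$-critical and that $J/H$ has prime power order. Then $\ker m$ normalizes $H$, and $\ker m/(H\cap\ker m)$ embeds in $J/H$. This forces $m\in S$, so $H$ satisfies (i).

Suppose that $H$ is $S$-critical, so that $\Phi^HY_0$ is bounded below. If $J/H$ is an elementary abelian $p$-group, then $(\ker m)^p\le H$. Hence $m$ is elementary and lies in $S$, so $H$ satisfies (ii).
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

In this section, we construct spectra that fail to be complete, and we turn each of them into a counterexample to the comparison.

\subsection{Incomplete spectra}

\begin{lem}\label{lem:sum}
Let $W$ be a nontrivial finite group or the circle. Choose representations $0=V_0\subset V_1\subset\cdots$ with $\colim_nS^{V_n}\simeq\tE\cP$, and fix an integer $d$. Let $Y_n$ be $W$-spectra such that the map
\[ \pi_d^W(S^{-V_n}\otimes Y_n)\longrightarrow\pi_d^WY_n \]
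induced by the Euler class is nonzero for every $n\geq 0$. Then $Y=\bigoplus_nY_n$ is not $\cP$-complete.
\end{lem}

\begin{proof}
Suppose that it is. Then $\lim_n(S^{-V_n}\otimes Y)^W=0$. Writing $a$ for the transition maps, the endomorphism $(y_n)\mapsto(y_n-ay_{n+1})$ of $\prod_n\pi^W_d(S^{-V_n}\otimes Y)$ is therefore bijective. The same holds for each summand $Y_k$.

Choose $x_n\in\pi_d^W(S^{-V_n}\otimes Y_n)$ with $a^nx_n\ne0$, and let $(y_n)$ be the preimage of $(x_n)$. The $Y_k$-component of $(y_n)$ is the unique preimage of the sequence whose only nonzero entry is $x_k$. This preimage is $(a^kx_k,\dots,ax_k,x_k,0,\dots)$. So every component of $y_0\in\bigoplus_k\pi_d^WY_k$ is nonzero, which is impossible.
\end{proof}

\begin{lem}\label{lem:incomplete}
Let $H\trianglelefteq J$ be finite groups in $\cF$ such that $W=J/H$ is a nontrivial $p$-group, and let $\cG$ be a subfamily not containing $J$. There is a spectrum $N$ such that $e_{(H)}\otimes N$ is not $\cG$-complete. If $W$ is elementary abelian, then $N$ may be taken to be connective.
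\end{lem}

\begin{proof}
Suppose that $e_{(H)}\otimes N$ is $\cG$-complete. Then its restriction $Y$ to $J$ is $\cP$-complete. The subgroups in the support of $Y$ all have the same order. With $\mathcal H$ the family of subgroups of $H$, the composite $E\mathcal H_+\otimes Y\to Y\to R\Phi^HY$ is therefore an equivalence. So $R\Phi^HY=R(EW_+\otimes N)$ is a retract of $Y$, and $EW_+\otimes N$ is $\cP$-complete by \S\ref{sec:conv}(4). It remains to find an $N$ for which this fails.

Let $V$ be the reduced complex regular representation of $W$, let $a$ be its Euler class, and put $P_n=(S^{-nV})_{hW}$. We apply Lemma~\ref{lem:sum} with $V_n=nV$ and $Y_n=EW_+\otimes N_n$. By the Adams isomorphism, we need spectra $N_n$ such that
\begin{equation}\label{eq:Nn}
a^n:\pi_0(N_n\otimes P_n)\longrightarrow\pi_0(N_n\otimes P_0)
\end{equation}
is nonzero. We can then take $N=\bigoplus_nN_n$.

If $W$ is elementary abelian, take $N_n=H\FF_p$. Under the Thom isomorphism, \eqref{eq:Nn} is dual to the map $\FF_p\to H^*(BW;\FF_p)$ given by $e(V)^n$. The cohomological Euler class $e(V)$ is the product of the first Chern classes of the nontrivial characters. These are nonzero elements of a polynomial subring, so $e(V)^n\ne0$.

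In general, Recollection~\ref{rec:MNN}(3) says that $a$ is not nilpotent in the homotopy of $b\Sph$. A class that vanishes on all skeleta of $EW$ has square zero, since the telescope of the skeleta is covered by its even and its odd cylinders. Hence $a^n$ is nonzero on some finite skeleton $E'\subset EW$. For the finite spectrum $Z_n=(E'_+\otimes S^{-nV})_{hW}$, this says that the composite $Z_n\to P_n\to P_0\to\Sph$ is essential. So \eqref{eq:Nn} is nonzero when $N_n$ is the dual of $Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:TOL}]
Lemma~\ref{lem:TOL} shows that (2) implies (1). If (2) fails for $H\trianglelefteq J$, then Lemma~\ref{lem:incomplete}, applied with $\Gamma=K$, gives a connective spectrum supported on $(H)$ that is not $\cG'$-complete.
\end{proof}

\subsection{Cofree cyclotomic spectra}

\begin{prp}\label{prp:cofree}
Let $Y_0\in\sC$ be supported on primitive subgroups. Assume that $M^\times$ is finite, or that $\cF$ consists of finite groups and $Y_0$ is connective.
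\begin{enumerate}
\item The object $Y=\prod_{u\in M}R_uY_0$ underlies a genuine cyclotomic spectrum, and $\Phi^KY\simeq\prod_u\Phi^KR_uY_0$ for all $K\in\cF$.
\item If $Y_0$ is not $\cF_S$-complete, then there is a connective $X\in\Cyc^{\gen}$ such that
\[ \map(X,Y)\longrightarrow\map(\sU_SX,\sU_SY) \]
is not an equivalence.
\end{enumerate}
\end{prp}

\begin{proof}
(1) If $M^\times$ is finite, only finitely many factors have nonzero restriction to $K$. Otherwise all factors are connective. In both cases $\Phi^K$ commutes with the product.

The action classifies a cocartesian fibration over $BM$, and $\sC^{hM}$ is the full subcategory of cocartesian sections among all sections. This fibration is also cartesian, with pullback functors $R_u$. Evaluation of sections at the base point therefore has a right adjoint, given by relative right Kan extension \cite[\S4.3]{HTT}. Its value on $Y_0$ has underlying object $Y$. The structure map $Y\to R_vY\simeq\prod_uR_{uv}Y_0$ is the projection onto the factors indexed by $Mv$.

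This section is cocartesian provided that $Y\to R_vY$ is an equivalence on $\Phi^K$ whenever $\ker v\le K$. If $\Phi^KR_uY_0\ne0$, then $c(K)=\ker u$, so $u\in Mv$ by (D1). Hence the omitted factors do not contribute, and $Y$ is genuine.

(2) For any $X\in\Cyc^{\gen}$, the adjunction gives $\map(X,Y)\simeq\map_\sC(X,Y_0)$. On the other side, $\map(\sU_SX,\sU_SY)$ is the limit over $\cT_S$ of
\[ E(m):=\map_{\sC_m}(X,Y)\simeq\prod_{u\in M}\map_\sC(E\cF_{m+}\otimes X,R_uY_0). \]
The factor indexed by $u$ vanishes unless $m=m'u$ for some $m'$. In that case, adjunction identifies it with $E_0(m'):=\map_{\sC_{m'}}(X,Y_0)$. The projection to this factor is the transition map $E(m)\to E(m')$ of the morphism $u$, followed by the map induced by $Y\to Y_0$.

Let $\iota:\cJ\to\cT_S$ be the inclusion of the subcategory with all objects and only the morphisms $u=1$. Then $E_0$ is a diagram on $\cJ$, and $Y\to Y_0$ induces $\iota^*E\to E_0$. The comma category $m\downarrow\iota$ is a disjoint union indexed by the $u$ with $m\in Mu$. The component of $u$ has the initial object $u:m\to m'$, where $m=m'u$. The description of $E(m)$ above thus says that $E$ is the right Kan extension of $E_0$. Using \eqref{eq:colim} with $A=1$, we get
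\[ \map(\sU_SX,\sU_SY)\simeq\lim_\cJ E_0\simeq\map_\sC(E\cF_{S+}\otimes X,Y_0). \]
Both identifications are induced by $Y\to Y_0$. So the map in (2) has fiber $\map_\sC(X,D)$, where $D=F(\tE\cF_S,Y_0)$ is nonzero by assumption.

Choose $K\in\cF$ with $\map_\sC(\Gamma/K_+,D)\ne0$. Tensoring $\Gamma/K_+$ with \eqref{eq:filtration} for $C=c(K)$ kills the last piece. Hence $\map_\sC(e_A\otimes\Gamma/K_+,D)\ne0$ for some kernel $A=\ker u$. We have $e_A\otimes\Gamma/K_+\simeq R_uX_0$, with $X_0$ connective and supported on primitive subgroups. By (1), $X=\prod_vR_vX_0$ is a connective genuine cyclotomic spectrum. It has $R_uX_0$ as a retract in $\sC$, so $\map_\sC(X,D)\ne0$.
\end{proof}

After suspending $X$ or $Y$, the failure in (2) is visible on mapping spaces, and suspension preserves connectivity.

\begin{proof}[Proof of Theorem~\ref{thmx:main}(2) and (3)]
For (2), let $m\notin S$ be elementary. Put $J=\ker m$, and choose $p$ such that $H=J^p$ is primitive. Then $J\notin\cF_S$, and $J/H$ is a nontrivial elementary abelian group. Lemma~\ref{lem:incomplete} gives a connective $Y_0=e_{(H)}\otimes N$ that is not $\cF_S$-complete. Proposition~\ref{prp:cofree} produces the required pair of connective objects.

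For (3), choose $m\notin S$ as in Definition~\ref{dfn:elementary}(3), and put $J=H\cdot\ker m$. Then $J\in\cF$ by (D3), $J\notin\cF_S$, and $J/H$ is a nontrivial group of prime power order. Apply Lemma~\ref{lem:incomplete} and Proposition~\ref{prp:cofree} again. For primitive $K$, we have $\Phi^KY\simeq\prod_{g\in M^\times}\Phi^{g(K)}Y_0$. This vanishes unless $K$ is conjugate to the image of $H$ under a unit.
\end{proof}

\subsection{Isotropy of positive dimension}

With infinite isotropy, no proper truncation recovers the genuine theory.

\begin{prp}\label{prp:infinite}
Let $\Gamma=S^1\rtimes_wG$ with $\dim G>0$. Let $M$ be $\NN_{>0}$, respectively the monoid of powers of $p$. Let $\cF$ consist of the closed subgroups whose intersection with $S^1$ is finite, respectively a finite $p$-group. If $S\ne M$, then $\sU_S$ is not fully faithful on connective objects. The target in the counterexample may be chosen to be rational, or to be annihilated by any given prime.
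\end{prp}

\begin{proof}
Choose $r\in M\setminus S$ and an embedding $\lambda:S^1\to G$. Since $w\lambda$ is trivial,
\[ J=\{(z,\lambda(z^r)):z\in S^1\} \]
is a circle subgroup of $\Gamma$. It meets $S^1$ in $\mu_r$, so $J\in\cF\setminus\cF_S$. Choose representations $V_n$ of $J$ as in Lemma~\ref{lem:sum}. For each $n$, choose a finite subgroup $H_n\le J$ of order prime to $r$, so large that $V_n^{H_n}=0$. Each $H_n$ is primitive. For $N=H\mathbb Q$ or $N=H\FF_\ell$, put
\[ Y_0=\bigoplus_ne_{(H_n)}\otimes N. \]
The restriction $Z_n$ of the $n$th summand to $J$ is supported on $H_n$ alone, so $S^{-V_n}\otimes Z_n\to Z_n$ is an equivalence. The Adams isomorphism gives $Z_n^J\simeq\Sigma N\otimes B(J/H_n)_+$, which has nonzero $\pi_1$. By Lemma~\ref{lem:sum}, $\res_JY_0$ is not $\cP$-complete, and hence $Y_0$ is not $\cF_S$-complete. As $M^\times=1$, Proposition~\ref{prp:cofree} applies.
\end{proof}

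\section{Circles, tori, and topological cyclic homology}\label{sec:examples}

In this section, we identify the elementary isogenies and the critical subgroups in our examples and deduce the remaining theorems.

\subsection{Circles and tori}

Suppose that $G$ acts on a torus $T$ through $w$. Let $H\le T\rtimes_w G$ be a finite subgroup with $H\cap T=1$. If $H\le T\times\ker w$, then $H$ is the graph of a homomorphism from a finite subgroup of $\ker w$ to $T$, and $T$ centralizes $H$. Otherwise some $h\in H$ acts on $T$ by inversion, and $tht^{-1}h^{-1}=t^2$ for $t\in T$. In that case
\begin{equation}\label{eq:normalizer}
t\in T\text{ normalizes }H\text{ only if }t^2=1.
\end{equation}
The same applies with $\mu_{p^\infty}$ in place of $T$.

\begin{proof}[Proof of Theorem~\ref{thmx:circle}]
The kernels are the groups $\mu_n$ with $n\in M$, and $H\in\cF$ is primitive if and only if it meets $S^1$ trivially. Since $(\mu_n)^p=\mu_{n/\gcd(n,p)}$, the elementary isogenies are $1$ and the primes in $M$. Let $S$ be this set. By Proposition~\ref{prp:leq}, $\sU_S=\sU$.

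A primitive subgroup is $S$-critical if and only if it is normalized by $\mu_{p^k}$ for some $p^k\in M$ with $k\ge2$. By \eqref{eq:normalizer}, the $S$-critical subgroups are exactly the graph subgroups. As $M^\times=1$, parts (1) and (2) follow from Theorem~\ref{thmx:main}(1) and (3). Part (3) follows from Propositions~\ref{prp:leq} and~\ref{prp:infinite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:tori}]
By Theorem~\ref{thmx:main}(1) and (2), a truncation set suffices if and only if it contains all elementary isogenies.

(1) The $p$th powers in $T[n]$ form $T[n/\gcd(n,p)]$. So $n$ is elementary exactly when it is $1$ or a prime.

(2) Every finite subgroup of $T$ is a kernel, so $c(H)=H\cap T$. Thus $m$ is elementary exactly when $(\ker m)^p=1$ for some $p$. If $S$ contains these isogenies, then an $S$-critical subgroup is normalized by a finite subgroup of $T$ that is not elementary abelian. By \eqref{eq:normalizer}, it is a graph.

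(3) Let $L=H_1(T;\ZZ)$ and $k\ge1$. There is an isomorphism $\ker f^k\cong L/f^kL$ that carries $\ker f$ to $f^{k-1}L/f^kL$. Every nontrivial kernel contains $\ker f$. So $f^k$ is elementary if and only if $f^{k-1}L\not\subset pL+f^kL$ for some $p$. This says that $f^k$ has smaller rank than $f^{k-1}$ on $L/p$, that is, that $f$ has a nilpotent Jordan block of size at least $k$ on $L/p$.
\end{proof}

\subsection{Topological cyclic homology}

\begin{proof}[Proof of Theorem~\ref{thmx:TC}]
The isogenies commute with the projection $\Gamma\to G$. As in Construction~\ref{cnstr:action}, inflation therefore lifts to a colimit-preserving functor $\mathrm{triv}:\Sp^G\to\Cyc^{\gen}_G$, whose right adjoint is $\TC_G$. Let $\TC'_G$ be the right adjoint of $\sU\circ\mathrm{triv}$. There is a natural map $\TC_G(X)\to\TC_G'(\sU X)$, which on $K$-fixed points is
\[ \map(\mathrm{triv}(G/K_+),X)\longrightarrow\map(\sU\,\mathrm{triv}(G/K_+),\sU X). \]
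As $\mathrm{triv}(G/K_+)$ is connective, this is an equivalence by Theorem~\ref{thmx:circle}(1).

For $Z\in\Sp^G$, the formula for mapping spectra in a lax equalizer \cite[Prop.~II.1.5]{NS18} expresses $\map(Z,\TC'_G(\sU X))$ as the fiber of a map
\[ \map(Z,X^{h_GS^1})\longrightarrow\prod_p\map\bigl(Z,(X^{t_G\mu_p})^{h_GS^1}\bigr). \]
The $p$th component is the difference of two maps. One is composition with $\varphi_p$. The other, which defines $\mathrm{can}$, applies $(-)^{t_G\mu_p}$ and precomposes with the Frobenius of $\sU\,\mathrm{triv}(Z)$. This description is natural in $Z$, so the Yoneda lemma gives the fiber sequence.
\end{proof}

\begin{rem}
The same argument applies to a torus $\Gamma=T$ and the monoid of all its isogenies. Here $E\cF_m=E(T/\ker m)$. If $S$ is the set of isogenies with elementary abelian kernel and the underlying spectrum of $X\in\Cyc^{\gen}$ is bounded below, then Theorem~\ref{thmx:tori}(2) gives
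\[ \map(\Sph,X)\simeq\lim_{m\in\cT_S}\bigl(X^{\ker m}\bigr)^{h(T/\ker m)}. \]
This is a form of the Nikolaus--Scholze equalizer formula in every rank.
\end{rem}

\begin{thebibliography}{CGKW26}

\bibitem[AKMP24]{AKMP24} G.~Angelini-Knoll, M.~Merling, and M.~P\'eroux, \emph{Topological $\Delta\mathbf G$-homology of rings with twisted $G$-action}, arXiv:2409.18187.

\bibitem[AMGR17]{AMGR17} D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum, \emph{A naive approach to genuine $G$-spectra and cyclotomic spectra}, arXiv:1710.06416.

\bibitem[AMGR19]{AMGR19} D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum, \emph{Stratified noncommutative geometry}, arXiv:1910.14602.

\bibitem[BCD10]{BCD10} M.~Brun, G.~Carlsson, and B.~I. Dundas, \emph{Covering homology}, Adv. Math. \textbf{225} (2010), 3166--3213.

\bibitem[BDS16]{BDS16} M.~Brun, B.~I. Dundas, and M.~Stolz, \emph{Equivariant structure on smash powers}, arXiv:1604.05939.

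\bibitem[Car84]{Car84} G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. \textbf{120} (1984), 189--224.

\bibitem[Car00]{Car00} J.~F. Carlson, \emph{Cohomology and induction from elementary abelian $p$-subgroups}, Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem[CDD11]{CDD11} G.~Carlsson, C.~L. Douglas, and B.~I. Dundas, \emph{Higher topological cyclic homology and the Segal conjecture for tori}, Adv. Math. \textbf{226} (2011), 1823--1874.

\bibitem[CGK25]{CGK25} D.~Chan, T.~Gerhardt, and I.~Klang, \emph{Trace methods for equivariant algebraic $K$-theory}, arXiv:2505.11327.

\bibitem[CGKW26]{CGKW26} D.~Chan, M.~Gotliboym, I.~Klang, and N.~Wisdom, \emph{Computations in equivariant topological Hochschild homology}, arXiv:2608.11376.

\bibitem[GM23]{GM23} D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, Compos. Math. \textbf{159} (2023), 2638--2693.

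\bibitem[HR26]{HR26} K.~Hilman and M.~Ramzi, \emph{Equivariant localizing motives and multiplicative norms on algebraic $K$-theory}, arXiv:2603.15873.

\bibitem[HY17]{HY17} A.~Horev and L.~Yanovski, \emph{On conjugates and adjoint descent}, Topology Appl. \textbf{232} (2017), 140--154.

\bibitem[LMS86]{LMS86} L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MNN19]{MNN19} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Derived induction and restriction theory}, Geom. Topol. \textbf{23} (2019), 541--636.

\bibitem[Nik26]{Nik26} T.~Nikolaus, \emph{The generalized Segal conjecture and the coalgebraic Frobenius}, arXiv:2611.33372.

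\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[QS21]{QS21} J.~D. Quigley and J.~Shah, \emph{On the equivalence of two theories of real cyclotomic spectra}, arXiv:2112.07462.

\bibitem[QS21a]{QS21a} J.~D. Quigley and J.~Shah, \emph{On the parametrized Tate construction}, arXiv:2110.07707.

\bibitem[Qui71]{Qui71} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem[Yua19]{Yua19} A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, arXiv:1910.00999.

\end{thebibliography}

\end{document}
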